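\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wt}{\widetilde}
\newcommand{\Qb}{\overline Q}
\newcommand{\Nb}{\overline N}
\newcommand{\Gb}{\overline G}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\begin{center}
{\huge A Quantum Supersymmetric Extension of Conformal Mechanics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In this paper the Lie-derivative extension of conformal mechanics, due to Deotto, Furlan and Gozzi, is quantized exactly. All fourteen charges are given in closed form for every $\hbar$. The zero-forms obey the von Neumann equation, the $N=2$ supersymmetry is undeformed, and the classical model is recovered at $\hbar=0$. The superalgebra, which classically is not simple, becomes the simple algebra $psl(2|2)$. We prove that this algebra is forced and that the quantization is unique, and we solve the model. For many degrees of freedom we show that a quantization exists locally away from the self-similar motions, while at an equilibrium of the trapped system it requires all normal frequencies to be twice the trap frequency. This decides the question for the repulsive Calogero model of every finite reflection group.
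\end{abstract}

\section{Introduction}

Conformal mechanics was introduced as a quantum model in ref.~\cite{DFF}. Its first supersymmetric extensions \cite{FUB} paired two Hamiltonians with different couplings, and that line of work has since reached many particles and any number of supercharges \cite{KLS}. Deotto, Furlan and Gozzi \cite{DFG} found an extension of another kind, using the path integral for classical mechanics \cite{GRT}. Their states are differential forms on phase space, their Hamiltonian is a Lie derivative, and their fourteen charges close a non-simple superalgebra. The dynamics which they extend is however the classical one.

Quantum versions of this formalism have been studied before. Gozzi and Reuter \cite{GR} deformed the Lie derivative so that its ghost-free part is the Moyal bracket and its BRS symmetry is kept (see also \cite{ARI}). The Schwinger--Keldysh construction of ref.~\cite{SK} realizes a pair of BRS charges on density matrices with ghosts. Whether some form of the {\it supersymmetry} survives the Moyal deformation is recorded as a question in ref.~\cite{PAG}, footnote 2.

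In this paper we answer that question for conformal mechanics, and we do so for the whole superalgebra of ref.~\cite{DFG}. The difference from the approach of ref.~\cite{GR} is that the exterior derivative is deformed too. Each odd charge becomes the product of two operators of the old supersymmetric model \cite{FUB}, one acting on the left of the density matrix and one on the right.

Section {\bf 2} recalls the two known extensions. In section {\bf 3} we construct the quantum charges and compute their algebra. In section {\bf 4} we identify this algebra and prove that neither it nor the charges can be chosen differently. Section {\bf 5} contains the exact solution. In section {\bf 6} we pass to many degrees of freedom, where an anomaly appears.

\section{The Two Known Extensions of Conformal Mechanics.}

A conformal system has the charges
\be
H=\half p^2+V(q),\qquad D=-\half\,q\cdot p,\qquad K=\half q^2,
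\ee
where $V$ is smooth and homogeneous of degree $-2$ on an open cone in ${\mathbb R}^n\setminus\{0\}$. Their Poisson brackets are $\{H,D\}=H$, $\{K,D\}=-K$, $\{H,K\}=2D$. The letters $X,Y$ will denote linear combinations of $H,D,K$. The invariant symmetric form on this algebra has the non-zero entries
\be
\langle D,D\rangle=1,\qquad \langle H,K\rangle=-2 .
\ee
The model of ref.~\cite{DFF} has $n=1$, $q>0$ and $V=g/2q^2$.

The extension of ref.~\cite{FUB} rests on the factorization \cite{IH} of the quantum Hamiltonian. With $[q,p]=i\hbar$, define
\be\label{X}
X_{11}=\half q^2,\qquad X_{12}=X_{21}={\textstyle\frac14}(qp+pq),\qquad
X_{22}[g]=\half\Bigl(p^2+\frac g{q^2}\Bigr),
\ee
which are $K$, $-D$ and $H$. The odd charges of that model are made from the doublet
\be
a_1(m)=q,\qquad a_2(m)=p+\frac{im}{q}.
\ee
Using $[p,q^{-1}]=i\hbar q^{-2}$ and $\ep_{12}=-\ep_{21}=1$, one finds by multiplication
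\begin{gather}
X_{\alpha\beta}[m(m+\hbar)]\,a_\gamma(m)-a_\gamma(m)\,X_{\alpha\beta}[m(m-\hbar)]
=\tfrac{i\hbar}2\bigl(\ep_{\alpha\gamma}a_\beta(m)+\ep_{\beta\gamma}a_\alpha(m)\bigr),\label{F1}\\
a_\alpha(-m)\,a_\beta(m)=2X_{\alpha\beta}[m(m-\hbar)]+i\bigl(m+\tfrac\hbar2\bigr)\ep_{\alpha\beta},\label{F2}\\
a_\alpha(m+\hbar)\,a_\beta(m)=a_\beta(m+\hbar)\,a_\alpha(m).\label{F3}
\end{gather}

The extension of ref.~\cite{DFG} acts on forms. Let $\phi^a=(q,p)$, $c^a=d\phi^a$, $\bar c_a=\partial/\partial c^a$, $\lambda_a=-i\partial_a$, and let $\omega^{ab}=\{\phi^a,\phi^b\}$. Square brackets denote graded commutators. The fourteen charges are
\be\label{cl}
\begin{array}{lll}
Q=c^a\partial_a, & N_X=c^a\partial_aX, & P_X=X,\\[2pt]
\Qb=\bar c_a\omega^{ab}\partial_b,\qquad & \Nb_X=\bar c_a\omega^{ab}\partial_bX,\qquad & \wt X=-i[Q,\Nb_X].
\end{array}
\ee
Here $Q$ is the exterior derivative, and $i\wt X$ is the Lie derivative along the flow of $X$. The algebra is the following, all other commutators being zero.

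\begin{center}{\bf TABLE 1}\end{center}
\[
\begin{array}{|ll|}\hline &\\[-6pt]
{[\wt X,\wt Y]}=i\,\wt{\{X,Y\}};\qquad\qquad & [\wt X,P_Y]=iP_{\{X,Y\}};\\[2pt]
{[\wt X,N_Y]}=iN_{\{X,Y\}}; & [\wt X,\Nb_Y]=i\Nb_{\{X,Y\}};\\[2pt]
{[Q,P_X]}=N_X; & [\Qb,P_X]=\Nb_X;\\[2pt]
{[Q,\Nb_X]}=-[\Qb,N_X]=i\wt X; & [N_X,\Nb_Y]=P_{\{X,Y\}}.\\[6pt]
\hline\end{array}
\]

\noindent
The supersymmetry charges are $Q_H=Q-\beta N_H$ and $\Qb_H=\Qb+\beta\Nb_H$, with $\beta$ a constant. They satisfy $[Q_H,\Qb_H]=2i\beta\wt H$. The square roots of $\wt D$ and $\wt K$ are built in the same way. The $P$'s and $N$'s, together with the $\Nb$'s and $\wt X$'s, span an ideal, so the algebra is not simple.

\section{The Quantum Extension.}

Let $\star$ be the Moyal product. By a {\it quantization} of the extension, on an open region of phase space, we mean fourteen formal power series in $\hbar$ whose coefficients are differential operators on forms. We keep the names of eq.~(\ref{cl}) and require three properties.
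\begin{itemize}
\item[(a)] Each charge changes the form degree as its classical counterpart does, and reduces to it at $\hbar=0$.
\item[(b)] The operators $X^L=P_X+\frac\hbar2\wt X$ and $X^R=P_X-\frac\hbar2\wt X$ act on zero-forms as $f\mapsto X\star f$ and $f\mapsto f\star X$.
\item[(c)] The commutator of any two charges is a linear combination of the fourteen, with coefficients in ${\mathbb C}[[\hbar]]$.
\end{itemize}
By (b), on zero-forms the equation $i\partial_tf=\wt Hf$ is the von Neumann equation for the Wigner function. The obvious prescription, which keeps $Q$ and applies the Moyal product to each Cartesian component of a form, violates (c). For $n=1$ it gives $N_K=qc^q$ and $[P_D,N_K]=-\frac{i\hbar^2}8\lambda_pc^q$, which is not a charge.

We now construct a quantization for $n=1$ and any real $g$. We use the frame
\be
e^1=\frac{c^q}{q},\qquad e^2=q\,c^p-p\,c^q,\qquad e^1e^2=c^qc^p,
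\ee
and write a form as $F=f_0+v+f_2\,e^1e^2$, with $v=v_1e^1+v_2e^2$. In this section and in section {\bf 5}, the operators $q,p,\lambda$ act on the four coefficients $f_0,v_1,v_2,f_2$. For two one-forms we put $u\wedge v=u_1v_2-u_2v_1$. Left and right Moyal multiplication are described by the usual shifted variables
\be
q_L=q-\tfrac\hbar2\lambda_p,\quad p_L=p+\tfrac\hbar2\lambda_q,\qquad
q_R=q+\tfrac\hbar2\lambda_p,\quad p_R=p-\tfrac\hbar2\lambda_q .
\ee
The two pairs commute with each other, and $[q_L,p_L]=-[q_R,p_R]=i\hbar$. Inverses of $q_L$ and $q_R$ are understood here as series in $\hbar$. In section {\bf 5} they will be ordinary functions at finite $\hbar$.

The new ingredient is a constant traceless matrix $\Sigma$ acting on one-forms:
\be
2i\Sigma\,e^1=e^2,\qquad 2i\Sigma\,e^2=-(4g+\hbar^2)\,e^1 .
\ee
Its square is $g+\hbar^2/4$. Hence the two matrices
\be
m=\tfrac\hbar2+\Sigma,\qquad m'=\tfrac\hbar2-\Sigma
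\qquad\mbox{satisfy}\qquad m(m-\hbar)=m'(m'-\hbar)=g .
\ee
We take a left and a right doublet,
\be
a(m)=\Bigl(q_L,\;p_L+\frac{im}{q_L}\Bigr),\qquad b(m')=\Bigl(q_R,\;p_R-\frac{im'}{q_R}\Bigr).
\ee
The first obeys eqs.~(\ref{F1})--(\ref{F3}), and the second obeys them with $i$ replaced by $-i$. With the double index $I=(\alpha,\alpha')$ we define a map from functions to one-forms and a map back:
\be
U_If=a_\alpha(m)\,b_{\alpha'}(m')\,f e^1,\qquad
W_Iv=e^1\wedge a_\alpha(-m)\,b_{\alpha'}(-m')\,v .
\ee
The charges are listed in the next table.

\begin{center}{\bf TABLE 2}\end{center}
\[
\begin{array}{|l|}\hline\\[-6pt]
G_IF=U_If_0+(W_Iv)\,e^1e^2;\qquad\qquad \Gb_IF=-W_Iv+U_If_2;\\[5pt]
N_K=G_{11};\quad N_H=G_{22};\quad N_D=-\half(G_{12}+G_{21});\quad Q=(G_{12}-G_{21})/i\hbar;\\[5pt]
\Nb_K,\ \Nb_H,\ \Nb_D,\ \Qb:\ \mbox{the same combinations of the }\Gb_I;\\[5pt]
X^L,\ X^R:\ \mbox{eq.~(\ref{X}) in the left and right variables, with couplings}\\[2pt]
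\qquad g_L=g_R=g\ \mbox{ on }f_0,f_2;\qquad g_L=m(m+\hbar),\ \ g_R=m'(m'+\hbar)\ \mbox{ on }v;\\[5pt]
P_X=\half(X^L+X^R);\qquad\qquad \wt X=(X^L-X^R)/\hbar .\\[6pt]
\hline\end{array}
\]

\noindent
Property (b) holds by construction. Let us turn to (c). Put $J=(\beta,\beta')$ and
\be
Z_{IJ}=\ep_{\alpha'\beta'}X^L_{\alpha\beta}+\ep_{\alpha\beta}X^R_{\alpha'\beta'}=-Z_{JI}.
\ee
We shall prove that
\be\label{GG}
[G_I,G_J]=[\Gb_I,\Gb_J]=0,\qquad [G_I,\Gb_J]=Z_{IJ}.
\ee
We have $e^1\wedge e^1=0$ and $e^1\wedge\Sigma e^1=1/2i$, and $\Sigma^2$ is a number. So eq.~(\ref{F2}) gives, on functions,
\be\label{WU}
W_IU_J=e^1\wedge\bigl(2X^L_{\alpha\beta}+i(\hbar+\Sigma)\ep_{\alpha\beta}\bigr)
\bigl(2X^R_{\alpha'\beta'}-i(\hbar-\Sigma)\ep_{\alpha'\beta'}\bigr)e^1=Z_{IJ}.
\ee
Since $Z_{IJ}$ is antisymmetric, this proves the two vanishing commutators in (\ref{GG}). It also proves the last relation on zero-forms and on two-forms.

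On one-forms $[G_I,\Gb_J]=U_JW_I-U_IW_J$, where
\be
U_JW_I=a_\beta(m)\,b_{\beta'}(m')\;\Pi\;a_\alpha(-m)\,b_{\alpha'}(-m'),\qquad \Pi v=(e^1\wedge v)\,e^1 .
\ee
Everything is polynomial in $g$, so we may suppose $g+\hbar^2/4\neq0$ and diagonalize $\Sigma$. Let $\kappa$ be either of its eigenvalues. The corresponding diagonal entry of $\Pi$ is $e^1\wedge\half(1+\Sigma/\kappa)e^1=1/4i\kappa$. By eq.~(\ref{F2}) the diagonal entry of $U_JW_I$ is then
\be
\frac1{4i\kappa}\bigl(2X^L_{\alpha\beta}+i\kappa\ep_{\alpha\beta}\bigr)
\bigl(2X^R_{\alpha'\beta'}+i\kappa\ep_{\alpha'\beta'}\bigr),
\ee
with the one-form couplings of {\bf TABLE 2}. Its antisymmetric part in $I,J$ is $\half Z_{IJ}$. The entry from the eigenvalue $-\kappa$ to the eigenvalue $\kappa$ is proportional to
\[
a_\beta(\kappa+\tfrac\hbar2)\,a_\alpha(\kappa-\tfrac\hbar2)\;
b_{\beta'}(\tfrac\hbar2-\kappa)\,b_{\alpha'}(-\tfrac\hbar2-\kappa).
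\]
This is symmetric in $I,J$ by eq.~(\ref{F3}), so it drops out. Eq.~(\ref{GG}) is proved.

The remaining commutators are
\be\label{XG}
\begin{array}{c}
[X^L,Y^L]=i\hbar\{X,Y\}^L,\qquad [X^R,Y^R]=-i\hbar\{X,Y\}^R,\qquad [X^L,Y^R]=0,\\[5pt]
{[X^L_{\alpha\beta},G_{\gamma\delta}]}=\frac{i\hbar}2(\ep_{\alpha\gamma}G_{\beta\delta}+\ep_{\beta\gamma}G_{\alpha\delta}),\qquad
[X^R_{\alpha\beta},G_{\gamma\delta}]=-\frac{i\hbar}2(\ep_{\alpha\delta}G_{\gamma\beta}+\ep_{\beta\delta}G_{\gamma\alpha}),
\end{array}
\ee
and the same for $\Gb$. The first line holds because $g_L$ and $g_R$ commute. The second is eq.~(\ref{F1}), used at $m,m'$ for $U$ and at $-m,-m'$ for $W$.

We now go back to the basis of eq.~(\ref{cl}). By (\ref{XG}), under the $\wt X$ the charges $Q,\Qb$ are singlets and all the others are triplets. So one component fixes each irreducible part of a commutator. For instance
\begin{gather*}
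[Q,\Gb_{\alpha\beta}]=\frac{X^R_{\alpha\beta}-X^L_{\alpha\beta}}{i\hbar}=i\wt X_{\alpha\beta},\qquad
[N_K,\Nb_H]=X^L_{12}+X^R_{12}=-2P_D,\\
[Q,P_K]=G_{11}=N_K,\qquad [P_K,N_H]=\tfrac{i\hbar}2(G_{12}-G_{21})=-\tfrac{\hbar^2}2Q .
\end{gather*}
The outcome is that {\bf TABLE 1} holds unchanged, except that three commutators which used to vanish are now the following.

\begin{center}{\bf TABLE 3}\end{center}
\[
\begin{array}{|c|}\hline\\[-6pt]
\displaystyle [P_X,P_Y]=\frac{i\hbar^2}4\wt{\{X,Y\}};\qquad
[P_X,N_Y]=\frac{\hbar^2}4\langle X,Y\rangle\,Q;\qquad
[P_X,\Nb_Y]=\frac{\hbar^2}4\langle X,Y\rangle\,\Qb .\\[10pt]
\hline\end{array}
\]

It remains to check (a). Define
\[
\Delta=q_Lq_R=q^2+\tfrac{\hbar^2}4\partial_p^2,\qquad E=q\partial_q+p\partial_p,\qquad
S=\frac{\hbar^2\partial_p^2}{2\Delta},\qquad T=\frac{q\,\partial_p}{\Delta}.
\]
Then $q_Lp_R-q_Rp_L=i\hbar(E+1)$ and $m'q_L/q_R+m\,q_R/q_L=\hbar(1-S-2i\Sigma T)$. The $\hbar$ in the denominator of $Q$ therefore cancels:
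\be
QF=(E+S)f_0\;e^1+Tf_0\;e^2+\bigl[(E+2-S)v_2-Tv_1\bigr]e^1e^2 .
\ee
At $\hbar=0$ this is $dF$, because $df=Ef\,e^1+q^{-1}\partial_pf\,e^2$, $de^1=0$ and $de^2=2e^1e^2$. At $\hbar=0$ we also have $a(m)=b(m')=(q,\,p+i\Sigma/q)$, so that $U_I$ is multiplication by
\[
q^2e^1=dK,\qquad qp\,e^1+\half e^2=-dD,\qquad \Bigl(p^2-\frac g{q^2}\Bigr)e^1+\frac pq\,e^2=dH .
\]
As $\Sigma$ is traceless, $W_I$ is the wedge product with the same one-forms. Thus $N_X$ has the right limit. In two dimensions the classical $\Qb$ and $\Nb_X$ are obtained from $Q$ and $N_X$ by the rule which leads from $G$ to $\Gb$ in {\bf TABLE 2}, so they have the right limit too. Finally $P_X\to X$, and $\wt X=-i[Q,\Nb_X]$ tends to its classical value.

{\it This shows that {\bf TABLE 2} is a quantization of the whole extension.} Explicitly, the super-Hamiltonian is
\be
\wt H=p\lambda_q+\frac{g\,q\lambda_p}{\Delta^2}
+\frac{\hbar^2q\lambda_p+2\Sigma\,(q^2+\hbar^2\lambda_p^2/4)}{\Delta^2},
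\ee
where the last term acts only on one-forms. Since $\langle H,H\rangle=0$, the six charges $Q,\Qb,N_H,\Nb_H,P_H,\wt H$ keep exactly their classical algebra. In particular
\be
Q_H^2=\Qb_H^2=0,\qquad [Q_H,\Qb_H]=2i\beta\wt H\qquad\mbox{for every }\hbar .
\ee
The square roots of $\wt D$ and $\wt K$ survive in the same way. The three ghost charges $c^a\bar c_a$, $c^qc^p$ and $\bar c_q\bar c_p$ of ref.~\cite{DFG} also remain conserved, because $\wt H$ preserves the form degree and acts identically on $f_0$ and $f_2$.

\section{The Quantum Superalgebra and Its Uniqueness.}

For $\hbar\neq0$, eq.~(\ref{XG}) says that the even part of the algebra is $sl(2)\oplus sl(2)$ and that the odd part consists of two copies of its representation $(\half,\half)$. Let us show that condition (c), which did not specify any structure constants, leaves no other possibility.

{\it For any conformal system, with any $n$, every quantization obeys {\bf TABLES 1} and {\bf 3}, after a linear redefinition of the odd charges which is trivial at $\hbar=0$.}

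The classical charges are linearly independent, and the six even ones remain so when restricted to zero-forms. The commutators of the even charges can therefore be read on zero-forms. There, by (b), they are the first line of (\ref{XG}). Over the field of Laurent series in $\hbar$, the span of $Q$ and the $N_X$ is thus a four-dimensional representation of $sl(2)\oplus sl(2)$.

The Casimir operator of the diagonal subalgebra $\wt X$ has eigenvalues of the form $j(j+1)$, which cannot depend on $\hbar$. So this representation contains the diagonal spins $0$ and $1$, as it does classically. The projector on spin $0$ is a polynomial in the Casimir operator, and we redefine $Q$ by applying it. The only representations with this diagonal content are
\[
(\half,\half),\qquad (1,0)\oplus(0,0),\qquad (0,1)\oplus(0,0).
\]
In the last two $Q$ would commute with $P_X$, which is false at $\hbar=0$. Hence the representation is $(\half,\half)$. Redefining $N_X=[Q,P_X]$, and doing the same for the barred charges, we obtain the second line of (\ref{XG}).

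No charge has form degree $\pm2$, so $[G,G]=[\Gb,\Gb]=0$. Covariance gives
\[
[G_I,\Gb_J]=r\,\ep_{\alpha'\beta'}X^L_{\alpha\beta}+r'\,\ep_{\alpha\beta}X^R_{\alpha'\beta'},
\qquad\mbox{so that}\qquad i\hbar\,[Q,\Nb_X]=r'X^R-rX^L ,
\]
with $r,r'$ constants. The left side of the last equation commutes with $Q$, because $Q^2=0$. Since $\wt X$ commutes with $Q$ and $P_X$ does not, we get $r=r'$. The classical limit gives $r=1+O(\hbar)$, and a rescaling of the $\Gb_I$ sets $r=1$. This is eq.~(\ref{GG}), and the statement follows.

The simple superalgebra $psl(2|2)$ \cite{KAC} has the same even part, and two abelian odd subalgebras of type $(\half,\half)$ with a non-zero bracket between them. The argument just given fixes that bracket up to scale. {\it So for $\hbar\neq0$ our algebra is $psl(2|2)$, and the algebra of ref.~\cite{DFG} is a contraction of it.} In particular the classical algebra cannot be realized without deformation.

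This also explains a contrast stressed in ref.~\cite{DFG}, whose odd charges have spins $1$ and $0$ while those of ref.~\cite{FUB} have spin $\half$. The $G_I$ are spinors of $X^L$ and of $X^R$ separately. The classical conformal algebra is the diagonal one, and under it $\half\otimes\half=1\oplus0$. The mechanism is that of Witten's topological twist \cite{WIT}.

The charges themselves are fixed as well. {\it For $n=1$ any quantization, after the redefinition above, is conjugate to {\bf TABLE 2} by an operator of the form $1+O(\hbar)$.} To see this, let $\pi_0$ be the projection on zero-forms and define
\begin{gather*}
{\cal A}(f_0,f_1,f_2,f_3)=f_0+N_Kf_1+N_Df_2+N_KN_Df_3,\\
{\cal B}F=(\pi_0F,\ \pi_0\Nb_KF,\ \pi_0\Nb_DF,\ \pi_0\Nb_K\Nb_DF),
\end{gather*}
where the $f_i$ are functions. Since $dK\wedge dD\neq0$, both maps are invertible matrices at $\hbar=0$, and hence invertible series in $\hbar$. Let $O$ be a charge or the identity. Each entry of ${\cal B}O{\cal A}$ is $\pi_0$ times a product of charges acting on a function. Use the algebra to move the $\Gb$'s to the right, where they annihilate functions, and the $G$'s to the left, where $\pi_0$ annihilates them. What is left is a polynomial in $X^L$ and $X^R$ acting on zero-forms, and by (b) this is the same for all quantizations. Therefore ${\cal A}^{-1}O{\cal A}=({\cal B}{\cal A})^{-1}{\cal B}O{\cal A}$ is the same too. Two quantizations are then conjugate by ${\cal A}'{\cal A}^{-1}=1+O(\hbar)$.

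\section{Exact Solution of the Model and Its Superfield Form.}

We now take $\hbar>0$ and $g\ge0$, and put $\nu=\sqrt{g/\hbar^2+1/4}$. The Wigner transform
\[
F(q,p)=\int d\xi\;e^{-ip\xi/\hbar}\,\rho\bigl(q+\tfrac\xi2,\,q-\tfrac\xi2\bigr)
\]
turns $q_L$ and $q_R$ into the two arguments of the kernel $\rho$, and gives $p_L=-i\hbar\,\partial/\partial q_L$ and $p_R=i\hbar\,\partial/\partial q_R$. All the charges of {\bf TABLE 2} become differential operators of order at most two on the quadrant $q_L,q_R>0$, and no expansion in $\hbar$ is needed.

Let $H_\mu$ be the Hamiltonian with coupling $\hbar^2(\mu^2-\frac14)$. Decompose $v$ along the eigenvectors $\Sigma=\pm\hbar\nu$. Then $\hbar\wt H$ acts on each of the four components as $H_\mu^L-H^R_{\mu'}$, with
\be\label{mult}
(\mu,\mu')=(\nu,\nu),\qquad(\nu+1,\nu-1),\qquad(\nu-1,\nu+1),\qquad(\nu,\nu).
\ee
This is a non-compact analogue of the short multiplets $2(j,j)\oplus(j+\half,j-\half)\oplus(j-\half,j+\half)$ of $psl(2|2)$, for which see ref.~\cite{GQS}. The solution of $i\partial_t\rho=\wt H\rho$ is, for each component and $t>0$,
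\be
\rho(q_L,q_R;t)=\int_0^\infty\!\!\int_0^\infty k_\mu(q_L,x;t)\;\rho(x,y;0)\;\overline{k_{\mu'}(q_R,y;t)}\;dx\,dy,
\ee
where $k_\mu$ is the known propagator \cite{PI} of $H_\mu$:
\be
k_\mu(q,x;t)=\frac{\sqrt{qx}}{i\hbar t}\;e^{-i\pi\mu/2}\,e^{i(q^2+x^2)/2\hbar t}\,J_\mu\Bigl(\frac{qx}{\hbar t}\Bigr).
\ee
The evolution is unitary on the four square-integrable components.

The boundary conditions respect the supersymmetry. Take the component $(\mu,\mu')$ to be $q_L^{\mu+1/2}q_R^{\mu'+1/2}$ times a Schwartz function which is even in each variable. The doublet $a\bigl(\hbar(\half\pm\mu)\bigr)$ maps this class with index $\mu$ into the class with index $\mu\pm1$. Indeed, up to a constant, $a_2$ acts on the even function $f$ as $f\mapsto f'/q$ for the upper sign and as $f\mapsto qf'+2\mu f$ for the lower one. The same holds for $b$. So all fourteen charges preserve this dense domain. The evolution preserves it too, since the Hankel transform of order $\mu\ge-\half$ preserves the corresponding class \cite{ZEM}. The algebra therefore holds on it at all times.

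The superfield solution of ref.~\cite{DFG} also extends to all $\hbar$. Introduce Grassmann parameters $\theta,\bar\theta$ and define
\be
{\bf X}=P_X+\theta N_X-\bar\theta\,\Nb_X+i\theta\bar\theta\,\wt X .
\ee
At $\hbar=0$ this is the function $X$ evaluated on the superfield $\Phi^a$ of that paper. By {\bf TABLE 1} we have $i[\wt H,{\bf K}]=-2{\bf D}$, $i[\wt H,{\bf D}]=-{\bf H}$ and $[\wt H,{\bf H}]=0$. The Heisenberg evolution is then
\be\label{sf}
{\bf K}(t)=t^2\,{\bf H}-2t\,{\bf D}+{\bf K}.
\ee
The components of ${\bf K}$ are
\[
2P_K+\hbar\wt K=q_L^2,\qquad 2P_K-\hbar\wt K=q_R^2,\qquad N_K=q_Lq_R\,e^1,\qquad \Nb_K=-q_Lq_R\,\frac\partial{\partial e^2}.
\]
So eq.~(\ref{sf}) gives the motion of $q_L$, $q_R$ and their two ghost partners. At $\hbar=0$ it is the classical constraint for $(\Phi^q)^2$.

\section{Many Degrees of Freedom and an Anomaly.}

For the decoupled potentials $V=\sum_ig_i/2q_i^2$, a quantization is obtained by adding the charges of $n$ graded-commuting copies of {\bf TABLE 2}. For a general conformal system the answer depends on the point of phase space. The differentials $dH,dD,dK$ are linearly dependent exactly when $p$ and $\nabla V$ are both parallel to $q$, that is, on the self-similar motions.

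{\it Every conformal system has a quantization near each point where $dH,dD,dK$ are independent.} The functions
\[
r=\sqrt{2K},\qquad p_r=-2D/r,\qquad {\cal I}=4(HK-D^2)
\]
are independent there. They satisfy $\{r,p_r\}=1$ and $\{{\cal I},r\}=\{{\cal I},p_r\}=0$, so they can be completed to Darboux coordinates (ref.~\cite{HOR}, Theorem 21.1.6). The same is true for a decoupled system at a point where $p$ is not parallel to $q$. We can choose that point and the $g_i$ so that $H,D,K$ take the same values in the two systems. The systems are then related by a local canonical transformation which matches $H,D,K$.

Transport the decoupled quantization by this transformation. On a ball, any two star products for the same Poisson bracket are equivalent through a series of differential operators $1+O(\hbar)$ \cite{GUT}. After such an equivalence, the transported $X^L$ and $X^R$ are Moyal multiplications by functions $X+\hbar^k\zeta(X)+\cdots$, with $k\ge1$. These functions obey the conformal algebra. So do the $X$ themselves, since $D$ and $K$ are quadratic. Comparing the two gives
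\[
\{X,\zeta(Y)\}-\{Y,\zeta(X)\}=\zeta(\{X,Y\}).
\]
This says that $\zeta$ is a closed one-form along the three-dimensional conformal orbits. On a fixed foliation chart the Poincar\'e lemma gives $\zeta(X)=\{X,f\}$. The automorphism $\exp(-i\hbar^{k-1}[f,\cdot\,]_\star)$ then removes $\zeta$. Repeating this for every $k$, we get an operator $1+O(\hbar)$ on zero-forms which enforces (b). We extend it by the identity on higher forms and conjugate all the charges by it, which preserves (a) and (c).

On the self-similar motions there is an obstruction. Put the system in a trap of frequency $\omega>0$:
\[
h=H+\omega^2K=\half p^2+V_\omega(q),\qquad V_\omega=V+\half\omega^2q^2 .
\]
{\it If $V_\omega$ has a local minimum at $q_0$, and a quantization exists near $(q_0,0)$, then}
\be\label{an}
\partial_k\partial_lV_\omega(q_0)=4\omega^2\delta_{kl}.
\ee
The minimum may be degenerate, and no bound is assumed on the orders of the differential operators.

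We have $\langle h,h\rangle=-4\omega^2$. By section {\bf 4} we may therefore assume
\be\label{dc}
Q^2=0,\qquad [P_h,[P_h,Q]]=\hbar^2\omega^2Q .
\ee
We work on a ball and apply these relations to zero-forms. From $Q^2=0$ and the Poincar\'e lemma we can solve $Qu=0$ order by order, with $u=1+O(\hbar)$. The operator $f\mapsto Q(uf)$ annihilates constants. So it equals ${\cal S}d$, where ${\cal S}=1+O(\hbar)$ is a series of differential operators on one-forms. After conjugating by $u$ on zero-forms and by ${\cal S}$ on one-forms, we have $Q=d$ on zero-forms. This does not change $P_h$ on zero-forms up to order $\hbar^2$. Thus, with errors $O(\hbar^3)$,
\[
P_h=h+\hbar^2B\ \ \mbox{on zero-forms},\qquad
P_h=h+\hbar\Gamma_1+\hbar^2(B+\Gamma_2)\ \ \mbox{on one-forms}.
\]
Here $\Gamma_1,\Gamma_2$ are unknown differential operators, and the Moyal term
\[
B=-{\textstyle\frac18}\bigl(\partial_k\partial_lV_\omega\;\partial_{p_k}\partial_{p_l}+\partial_{q_k}\partial_{q_k}\bigr)
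\]
acts on one-forms through their Cartesian components.

Write $dh$ for the map $f\mapsto f\,dh$, and put ${\cal T}(\Gamma)=[h,\Gamma d]-\Gamma\,dh$. The terms of order $\hbar$ and $\hbar^2$ in (\ref{dc}) are
\be\label{ord}
{\cal T}(\Gamma_1)=0,\qquad {\cal T}(\Gamma_2)+\Gamma_1^2\,d+[h,[B,d]]-[B,dh]=\omega^2d .
\ee
Apply them to $e^{sh}$, with $s$ a real parameter. For any $\Gamma$ we have $\Gamma(e^{sh}dh)=y\,e^{sh}$, where $y$ is a one-form polynomial in $s$. Since $he^{sh}=\partial_se^{sh}$, it follows that
\[
\Gamma d\,e^{sh}=s\,y\,e^{sh},\qquad {\cal T}(\Gamma)\,e^{sh}=-e^{sh}\,(s\partial_s+2)\,y .
\]
The operator $s\partial_s+2$ is invertible on polynomials. The first equation in (\ref{ord}) thus gives $\Gamma_1d\,e^{sh}=0$, and $\Gamma_1$ drops out of the second.

In the second equation take the $dp_k$ component. We have $[B,\partial_{p_k}]=0$ and $[B,p_k]=-\frac14\partial_k\partial_lV_\omega\,\partial_{p_l}$. The $y$ belonging to $\Gamma_2$ therefore satisfies
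\[
(s\partial_s+2)\,y_{p_k}=\tfrac s4\,C_{kl}(q)\,p_l,\qquad C_{kl}=\partial_k\partial_lV_\omega-4\omega^2\delta_{kl}.
\]
Its solution is $y_{p_k}=sC_{kl}p_l/12$. Let $A$ be the $dp_1$ component of $12\,\Gamma_2d$. It is a differential operator with smooth coefficients, independent of $s$, and
\be\label{A}
A\,e^{sh}=s^2\,C_{1l}(q)\,p_l\;e^{sh}.
\ee

Suppose that $C(q_0)\neq0$. After a rotation we have $C_{11}(q_0)\neq0$. Shift $V_\omega$ so that $V_\omega(q_0)=0$. Choose $R$ so small that, for $|q-q_0|\le R$, we have $V_\omega\ge0$ and $C_{11}\neq0$. Put $s=-\tau$ and
\[
{\cal Z}(r)=\int_{|q-q_0|<r}e^{-\tau V_\omega}\,d^nq .
\]
For $r<r'\le R$, integrate (\ref{A}) against $\chi(q)\,\eta(|p|)\,p_1$. Here $\chi\ge0$ equals $1$ on the ball of radius $r$ and is supported in the ball of radius $r'$, while $\eta\ge0$ is a cutoff equal to $1$ near $p=0$.

On the left we move $A$ onto the test function, and for large $\tau$ the result is $O(\tau^{-n/2}){\cal Z}(r')$. On the right the terms with $l\neq1$ vanish by parity. The term $l=1$ has modulus at least a positive constant times $\tau^{1-n/2}{\cal Z}(r)$. Hence
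\[
{\cal Z}(r)\le{\rm const}\cdot\tau^{-1}{\cal Z}(r').
\]
We have ${\cal Z}(R)=O(1)$. Iterating over $k$ nested balls gives ${\cal Z}(R/2)=O(\tau^{-k})$ for every $k$. But $V_\omega\le{\rm const}\cdot|q-q_0|^2$, so ${\cal Z}(R/2)\ge{\rm const}\cdot\tau^{-n/2}$. This contradiction proves eq.~(\ref{an}), and shows that the anomaly appears at order $\hbar^2$.

Let us apply this to the Calogero model of a finite reflection group of rank $n$:
\[
V=\half\sum_{\alpha>0}\frac{g_\alpha}{(\alpha\cdot q)^2}.
\]
The sum runs over the positive roots, the couplings $g_\alpha>0$ are invariant, and $q$ lies in a chamber in the span of the roots. The potential $V_\omega$ has a minimum in the chamber. The normal frequencies there are $\omega d_1,\dots,\omega d_n$, where the $d_j$ are the degrees of the group \cite{CS}. So eq.~(\ref{an}) requires all $d_j=2$. There are then only $\sum_j(d_j-1)=n$ positive roots, and they must be mutually orthogonal. This is the decoupled case.

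{\it The extension of such a Calogero model can therefore be quantized on its whole phase space if and only if the root system is $A_1^n$.} In particular the relative motion of three or more Calogero particles is anomalous. So is $V=g/2|q|^2$ with $g>0$ and $n\ge2$, whose trapped minimum has zero modes. For a general potential, eq.~(\ref{an}) has been shown to be necessary, and we do not claim that it is sufficient.

The derivation of eq.~(\ref{an}) from eq.~(\ref{dc}) did not use the homogeneity of $V$. With $\omega=0$ it gives a statement about any smooth potential. Near a local minimum with non-zero Hessian, the classical relations $Q^2=0$ and $[P_H,[P_H,Q]]=0$ cannot both survive together with (a) and (b). Conformal mechanics in one dimension keeps both of them exactly, as section {\bf 3} shows.

\begin{thebibliography}{99}
\bibitem{DFF} V.~de Alfaro, S.~Fubini and G.~Furlan, Nuovo Cim. A34 (1976) 569.
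\bibitem{FUB} V.~Akulov and A.~Pashnev, Theor. Math. Phys. 56 (1983) 862; S.~Fubini and E.~Rabinovici, Nucl. Phys. B245 (1984) 17.
\bibitem{KLS} S.~Krivonos, O.~Lechtenfeld and A.~Sutulin, Phys. Lett. B784 (2018) 137; S.~Krivonos and A.~Sutulin, arXiv:2607.11468.
\bibitem{DFG} E.~Deotto, G.~Furlan and E.~Gozzi, {\it A New Supersymmetric Extension of Conformal Mechanics}; longer version {\it A New Superconformal Mechanics}, hep-th/9910220.
\bibitem{GRT} E.~Gozzi, M.~Reuter and W.~D.~Thacker, Phys. Rev. D40 (1989) 3363.
\bibitem{GR} E.~Gozzi and M.~Reuter, {\it A Proposal for a Differential Calculus in Quantum Mechanics}, hep-th/0306205; see also hep-th/0306221.
\bibitem{ARI} A.~K.~Aringazin, {\it Functional Approach to Phase Space Formulation of Quantum Mechanics}, hep-th/9810234.
\bibitem{SK} M.~Geracie, F.~M.~Haehl, R.~Loganayagam, P.~Narayan, D.~M.~Ramirez and M.~Rangamani, {\it Schwinger--Keldysh superspace in quantum mechanics}, arXiv:1712.04459.
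\bibitem{PAG} C.~Pagani, {\it Note on the super-extended Moyal formalism and its BBGKY hierarchy}, arXiv:1705.06964.
\bibitem{IH} L.~Infeld and T.~E.~Hull, Rev. Mod. Phys. 23 (1951) 21.
\bibitem{KAC} V.~G.~Kac, Adv. Math. 26 (1977) 8.
\bibitem{WIT} E.~Witten, Commun. Math. Phys. 117 (1988) 353.
\bibitem{GQS} G.~G\"otz, T.~Quella and V.~Schomerus, {\it Tensor products of $psl(2|2)$ representations}, hep-th/0506072.
\bibitem{PI} D.~Peak and A.~Inomata, J. Math. Phys. 10 (1969) 1422.
\bibitem{ZEM} A.~H.~Zemanian, {\it Generalized Integral Transformations}, Interscience, 1968, ch.~5.
\bibitem{HOR} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{GUT} S.~Gutt and J.~Rawnsley, J. Geom. Phys. 29 (1999) 347.
\bibitem{CS} E.~Corrigan and R.~Sasaki, {\it Quantum vs Classical Integrability in Calogero--Moser Systems}, hep-th/0204039; A.~M.~Perelomov, {\it On frequencies of small oscillations of some dynamical systems associated with root systems}, math-ph/0205039.
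\end{thebibliography}

\end{document}
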